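\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toweakstar}{\overset{*}{\rightharpoonup}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex
  \vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tan}{Tan}
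\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\id}{id}

\title[Multi-operator two-phase elliptic measure]{A short proof of the
decomposition theorem for multi-operator two-phase elliptic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Goering \& Skorobogatova: where the
elliptic measures of two different operators on complementary NTA domains are
mutually absolutely continuous, they have dimension $n-1$ and, almost
everywhere, only flat tangent measures. The original proof passes through
Caffarelli's regularity theory for two-phase free boundaries. We avoid that
theory by means of an algebraic identity, which shows that the deviation of a
blow-up from a plane solves a linear uniformly elliptic equation across the
free boundary.
\end{abstract}

\maketitle
\tableofcontents

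\section{Introduction}

\subsection{The setting and the theorem}

Let two domains share a boundary, and let each carry its own elliptic operator.
Goering \& Skorobogatova \cite{GS} proved that mutual absolute continuity of
the two elliptic measures forces infinitesimal flatness, even though the
coefficients on the two sides are unrelated. The purpose of this article is to
derive their theorem from classical linear estimates. The hypotheses are those
of \cite{GS}.

\begin{assumption}\label{a:main}
Let $n\ge3$. The sets $\Omega^+\subset\R^n$ and
$\Omega^-=\R^n\setminus\overline{\Omega^+}$ are NTA domains with common
boundary $\partial\Omega$. The coefficients $A^\pm:\R^n\to\R^{n\times n}$ are
symmetric, bounded, uniformly elliptic and $2$-quasicontinuous. The measure
$\omega^\pm$ is the elliptic measure of $-\dv(A^\pm\nabla\,\cdot\,)$ in
$\Omega^\pm$ with a fixed pole $x_\pm\in\Omega^\pm$.
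\end{assumption}

Here $2$-quasicontinuity means that the function becomes continuous once a
suitable open set of arbitrarily small $2$-capacity is removed from its domain.
For $p\in\partial\Omega$ put
\[
 h(p)=\frac{d\omega^-}{d\omega^+}(p)
 =\lim_{r\to0}\frac{\omega^-(B(p,r))}{\omega^+(B(p,r))}\in[0,\infty]
\]
when the limit exists, and let $F_1=\{p\in\partial\Omega:0<h(p)<\infty\}$. We
write $\Tan(\mu,p)$ for the set of tangent measures of $\mu$ at $p$, and $\cF$
for the set of \emph{flat} measures $c\,\cH^{n-1}\mres e^\perp$, with $c>0$ and
$|e|=1$.

\begin{theorem}[Goering--Skorobogatova]\label{t:main}
Under Assumption \ref{a:main} there is a partition
$\partial\Omega=F^*\sqcup S\sqcup N$, with $F^*\subset F_1$ and
$\omega^\pm(F_1\setminus F^*)=0$, such that:
\begin{itemize}
\item[(i)] $\Tan(\omega^\pm,p)\subset\cF$ for every $p\in F^*$, and
$\omega^+\ll\omega^-\ll\omega^+$ on $F^*$. Moreover $\dim_\cH F^*\le n-1$, with
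equality whenever $\omega^\pm(F_1)>0$;
\item[(ii)] $\omega^+\perp\omega^-$ on $S$;
\item[(iii)] $\omega^\pm(N)=0$.
\end{itemize}
\end{theorem}

\begin{remark}
The condition $\omega^\pm(F_1)>0$ for equality is explicit in \cite{KPT} and
tacit in \cite{GS}. It cannot simply be dropped. If $\partial\Omega$ is the
product of an unbounded von Koch curve with $\R^{n-2}$, then no tangent measure
is flat, and $F^*$ must be empty.
\end{remark}

\subsection{Background and the earlier proof}

For the Laplacian, Theorem \ref{t:main} is due to Kenig, Preiss \& Toro
\cite{KPT}, who combined the blow-up analysis of Kenig \& Toro \cite{KT} with
the methods of Preiss \cite{Pre}. Azzam \& Mourgoglou \cite{AzM} treated a
single operator with variable coefficients. For harmonic measure, mutual
absolute continuity is now known to imply rectifiability \cite{AMT,AMTV}.

With one operator, the blown-up Green functions of the two sides glue to a
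solution of a constant coefficient equation, and the rigidity of polynomial
solutions does the main work. With two operators they solve a free boundary
problem, equation \eqref{e:fbp} below, which was studied by Andersson \&
Mikayelyan \cite{AnM}. See also \cite{CDS} for the planar theory and \cite{FR}
for singular examples.

The proof in \cite{GS}, the only one known to us, shows that the blow-ups are
viscosity solutions and that the nearly flat ones are $\eps$-monotone. It then
applies the two-operator versions \cite{AnM,Fel} of Caffarelli's theorems that
flat free boundaries are Lipschitz \cite{C2} and that Lipschitz free boundaries
are $C^{1,\alpha}$ \cite{C1}. The resulting Liouville theorem is fed into a
connectedness lemma for cones of measures. None of these results is used below.
We quote only the standard facts listed in Section \ref{s:prelim}.

\subsection{Overview of the proof and structure of the article}

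The blow-ups belong to the following class. We write $u^\pm=\max\{\pm u,0\}$.

\begin{definition}\label{d:S}
Let $M_\pm$ be constant, symmetric, positive definite matrices. The class
$\cS(M_+,M_-)$ consists of all $u\in C(\R^n)\cap W^{1,2}_{\rm loc}(\R^n)$ with
$u(0)=0$ such that
\begin{equation}\label{e:fbp}
 \dv(M_+\nabla u^+)=\dv(M_-\nabla u^-)=\mu_u
\end{equation}
in distributions, for some nonnegative Radon measure $\mu_u$.
\end{definition}

Our main observation (Lemma \ref{l:key}) is that for every such $u$ and every
unit vector $e$, the function
\[
 (M_+e\cdot e)\,u^+-(M_-e\cdot e)\,u^--e\cdot x
\]
solves a linear, uniformly elliptic equation in divergence form on all of
$\R^n$. No information on the zero set of $u$ is needed. The coefficients are
not symmetric: we add a constant skew-symmetric matrix in each phase, chosen to
make $e\cdot x$ a solution. The proof of Theorem \ref{t:main} then has three
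steps.
\begin{enumerate}
\item At almost every $p\in F_1$, the tangent measures are of the form $\mu_u$
with $u\in\cS(A^+(p),A^-(p))$ (Section \ref{s:blowup}).
\item The observation above and the De Giorgi--Nash estimate show that a nearly
flat $u$ is flatter at a smaller scale. An integration by parts shows that every
nonzero $\mu_u$ has a flat tangent measure somewhere (Section \ref{s:fb}).
\item Since tangents of tangents are tangents, the original Green functions are
nearly flat at some very small scale. The improvement in step (2) keeps them so
at all smaller scales (Section \ref{s:proof}).
\end{enumerate}

Several ideas are borrowed. Step (1) follows \cite{KT,KPT,AzM,GS}. Finding one
flat tangent by a touching ball and Preiss' theorem is the strategy of
\cite{GS}, where an expansion from \cite{AnM} is used; we prove directly the
weaker statement that suffices. Step (3) is a discrete form of the connectedness
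argument of \cite{Pre,KPT}, and the dimension is computed as in \cite{AzM}.
Improvement of flatness by compactness goes back to De Giorgi, and was developed
for free boundaries in \cite{DS,DFS}.

As for Lemma \ref{l:key}, when $M_+$ is a multiple of $M_-$ it reduces to the
weighting of the phases in \cite{KLS}. Normalizing one row of a coefficient
matrix by changing its skew-symmetric part is a familiar device in boundary
value problems; see \cite{DP}. Closest in spirit is the work of Ara\'ujo \&
Teixeira \cite[Section 4.1]{AT}, who weight the phases and subtract a null
Lagrangian to improve flatness for Lipschitz minimizers of an isotropic
two-phase energy. We have not seen Lemma \ref{l:key} itself in the literature.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

Balls are open, $B_r=B(0,r)$, and $|E|$ is the Lebesgue measure of $E$. The
letter $e$ denotes a unit vector, and $\mathbf e_n$ is the last coordinate
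vector. The pushforward of $\mu$ under $x\mapsto(x-p)/r$ is $T_{p,r}[\mu]$. The
set $\Tan(\mu,p)$ consists of the nonzero Radon measures that are weak-$*$
limits of $c_kT_{p,r_k}[\mu]$, with $c_k>0$ and $r_k\to0$.

\subsection{Elliptic measure on NTA domains}

An NTA domain is one that satisfies the interior and exterior corkscrew
conditions and the Harnack chain condition of \cite{JK}. These conditions enter
only through the following classical estimates. See \cite{CFMS,JK},
\cite[Chapter 1]{Ken} and the summary in \cite[Section 2]{TZ}.

\begin{theorem}\label{t:nta}
Under Assumption \ref{a:main}, let $G_\pm\ge0$ be the Green function of
$\Omega^\pm$ with pole $x_\pm$, extended by zero. On $\R^n\setminus\{x_\pm\}$
it is continuous, lies in $W^{1,2}_{\rm loc}$, and satisfies
\begin{equation}\label{e:green}
 \dv(A^\pm\nabla G_\pm)=\omega^\pm .
\end{equation}
For each $p\in\partial\Omega$ there are $C,\alpha>0$ such that, for all small
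$r$ and all $x,y\in B(p,r)$,
\begin{gather}
 0<\omega^\pm(B(p,2r))\le C\,\omega^\pm(B(p,r)),\label{e:doubling}\\
 |G_\pm(x)-G_\pm(y)|\le C\Big(\frac{|x-y|}{r}\Big)^{\alpha}
 r^{2-n}\,\omega^\pm(B(p,r)).\label{e:holder}
\end{gather}
\end{theorem}

Estimate \eqref{e:holder} is H\"older continuity up to the boundary, combined
with the usual bound $\sup_{B(p,4r)}G_\pm\le Cr^{2-n}\omega^\pm(B(p,r))$.

\subsection{Linear equations}

Let $Q$ be a measurable matrix field, not necessarily symmetric, with
$|Q|\le\Lambda$ and $Q\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. Weak solutions of
$\dv(Q\nabla w)=0$ satisfy the Caccioppoli inequality, the De Giorgi--Nash
H\"older estimate and, if nonnegative, the Harnack inequality, with constants
depending on $n$ and $\Lambda$ \cite[Chapter 8]{GT}. The Caccioppoli inequality
also holds for nonnegative subsolutions. For a sequence $Q_k$ with a common
$\Lambda$ we use two facts.
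\begin{itemize}
\item[(L1)] Locally uniformly bounded solutions of $\dv(Q_k\nabla w_k)=0$ have
a subsequence that converges locally uniformly and weakly in
$W^{1,2}_{\rm loc}$.
\item[(L2)] If $Q_k\to Q$ in $L^1_{\rm loc}$ and $w_k\rightharpoonup w$ in
$W^{1,2}_{\rm loc}$, then $\dv(Q_k\nabla w_k)\to\dv(Q\nabla w)$ in
distributions.
\end{itemize}
The second holds because $Q_k^T\nabla\varphi\to Q^T\nabla\varphi$ in $L^2$ for
each test function $\varphi$. For constant coefficients we also use Hopf's
lemma, and the fact that a positive solution in a half-space that vanishes
continuously on the boundary is linear (see \cite[Chapter 7]{ABR}, after a
linear change of variables).

\subsection{Measures and capacity}

We need four results from measure theory.
\begin{itemize}
\item[(M1)] \emph{Differentiation} \cite[Section 2.4]{AFP}. The limit $h$
exists and is finite $\omega^+$-a.e., and
$\omega^-=h\,\omega^++\omega^-\mres\{h=\infty\}$. Moreover, $\omega^+$-a.e.\
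point is a Lebesgue point of $h$ at which the singular part has density zero
with respect to $\omega^+$.
\item[(M2)] \emph{Tangents of tangents} (\cite{Pre}; \cite[Theorem 14.16]{Mat}).
If $\mu$ is a Radon measure, then for $\mu$-a.e.\ $p$ we have
$\Tan(\nu,z)\subset\Tan(\mu,p)$ for all $\nu\in\Tan(\mu,p)$ and $z\in\spt\nu$.
\item[(M3)] \emph{Densities} \cite[Theorem 6.9]{Mat}. Let $\mu$ be a finite
Radon measure and $E$ a Borel set. If $r^{-s}\mu(B(p,r))\to\infty$ as $r\to0$
for all $p\in E$, then $\cH^s(E)=0$. If $r^{-s}\mu(B(p,r))\to0$ for all
$p\in E$ and $\mu(E)>0$, then $\cH^s(E)>0$.
\item[(M4)] \emph{Weak type estimate for capacity} \cite[Section 4.8]{EG}. Let
$0\le f\in L^{2n/(n-2)}(\R^n)$ with $\nabla f\in L^2$, and let $\lambda>0$. The
set of $p$ such that $f$ has average greater than $\lambda$ on some ball
$B(p,r)$ has $2$-capacity at most $C(n)\lambda^{-2}\int|\nabla f|^2$.
\end{itemize}

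\section{Reduction to blow-ups}\label{s:blowup}

Assumption \ref{a:main} is in force in this section. We first select the points
at which to blow up.

\begin{lemma}\label{l:good}
At $\omega^+$-a.e.\ $p\in\partial\Omega$ the following hold:
\begin{itemize}
\item[(a)] $|\omega^--h(p)\omega^+|(B(p,r))=o\big(\omega^+(B(p,r))\big)$ as
$r\to0$;
\item[(b)] $\Tan(\nu,z)\subset\Tan(\omega^+,p)$ for all
$\nu\in\Tan(\omega^+,p)$ and $z\in\spt\nu$;
\item[(c)] $|B_r|^{-1}\int_{B(p,r)}|A^\pm(x)-A^\pm(p)|\,dx\to0$ as $r\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from (M1) and (M2). For (c), let $A$ be either of
$A^\pm$. For $\lambda>0$ let $E_\lambda$ be the set of $p$ at which the upper
limit of the averages in (c) exceeds $2\lambda\sup|A|$. Given $\delta>0$, choose
an open set $V$ with $\capa_2(V)<\delta$ such that $A|_{\R^n\setminus V}$ is
continuous. Then choose $f\ge\mathbf 1_V$ as in (M4) with
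$\int|\nabla f|^2<\delta$. If $p\in E_\lambda\setminus V$, then
$|V\cap B(p,r)|>\lambda|B_r|$ for some $r$. Hence
$\capa_2(E_\lambda)\le\delta+C\lambda^{-2}\delta$ by (M4). As $\delta$ and
$\lambda$ are arbitrary, (c) holds outside a set of capacity zero.

Such sets are $\omega^+$-null. By regularity it suffices to consider a compact
$E\subset\partial\Omega$ of capacity zero. Fix a cutoff
$0\le\eta\in C_c^\infty(\R^n\setminus\{x_+\})$ equal to $1$ on $E$. For
$\mathbf 1_E\le\varphi\in C_c^\infty(\R^n)$, equation \eqref{e:green} and the
Sobolev inequality give
$\omega^+(E)\le\int\eta\varphi\,d\omega^+\le C_\eta\|\nabla\varphi\|_{L^2}$.
The right side can be made arbitrarily small.
\end{proof}

\begin{assumption}\label{a:point}
The point $p\in F_1$ satisfies (a)--(c) of Lemma \ref{l:good}, and coordinates
are translated so that $p=0$.
\end{assumption}

Under this assumption we set $U=G_+-G_-/h(0)$ and
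\[
 u_r(x)=\frac{r^{n-2}\,U(rx)}{\omega^+(B_r)},\qquad
 \omega_r^+=\frac{T_{0,r}[\omega^+]}{\omega^+(B_r)},\qquad
 \omega_r^-=\frac{T_{0,r}[\omega^-]}{h(0)\,\omega^+(B_r)} .
\]

\begin{proposition}\label{p:blowup}
Under Assumption \ref{a:point}, every sequence $r_k\to0$ has a subsequence
along which
\[
 u_{r_k}\to u\ \text{ locally uniformly}\qquad\text{and}\qquad
 \omega^\pm_{r_k}\toweakstar\mu_u ,
\]
where $u\in\cS(A^+(0),A^-(0))$ and $0\in\spt\mu_u$. We call such a $u$ a
\emph{blow-up}. Each of the sets $\Tan(\omega^\pm,0)$ consists exactly of the
positive multiples of the measures $\mu_u$ with $u$ a blow-up.
\end{proposition}

\begin{proof}
Fix $R>0$ and let $r$ be small. Since $G_+G_-=0$, the positive and negative
parts of $U$ are $G_+$ and $G_-/h(0)$. So \eqref{e:green} rescales to
\begin{equation}\label{e:rescaled}
 \dv\big(A^\pm(rx)\nabla u_r^\pm\big)=\omega_r^\pm\qquad\text{in }B_R .
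\end{equation}
By \eqref{e:doubling}, $\omega_r^+(B_R)$ stays between two positive constants
that depend on $R$. Together with (a), this gives
$|\omega_r^+-\omega_r^-|(B_R)\to0$. By \eqref{e:holder} and $u_r(0)=0$, the
functions $u_r^\pm$ are bounded in $C^\alpha(B_R)$. They are nonnegative
subsolutions, so they are also bounded in $W^{1,2}(B_{R/2})$.

Thus, along a subsequence, $u_{r_k}^\pm\to u^\pm$ locally uniformly and weakly
in $W^{1,2}_{\rm loc}$, and the measures $\omega_{r_k}^\pm$ have a common limit
$\mu$. The lower bound on $\omega_r^+(B_R)$, valid for every $R>0$, shows that
$0\in\spt\mu$. By (c) and (L2), equation \eqref{e:rescaled} passes to the limit
as $\dv(A^\pm(0)\nabla u^\pm)=\mu$.

Positive multiples of $\mu_u$ are tangent measures by definition. Conversely, a
tangent measure of $\omega^\pm$ at $0$ has the form
$\nu=\lim\lambda_k\omega^\pm_{r_k}$, and we may assume that
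$\omega^\pm_{r_k}\toweakstar\mu_u\ne0$. Then $\lambda_k$ converges, and $\nu$
is a positive multiple of $\mu_u$.
\end{proof}

\section{Linear structure of the free boundary problem}\label{s:fb}

In this section $M_\pm$ are fixed and $\cS=\cS(M_+,M_-)$. The class $\cS$ is
invariant under $u\mapsto\lambda u(\rho\,\cdot)$ for $\lambda,\rho>0$. Let
$u\in\cS$. Near a point where $u\neq0$ one of $u^\pm$ vanishes, so
$\spt\mu_u\subset\{u=0\}$. Subtracting the two equations in \eqref{e:fbp} gives
\begin{equation}\label{e:broken}
 \dv\big((M_+\mathbf 1_{\{u>0\}}+M_-\mathbf 1_{\{u\le0\}})\nabla u\big)=0 .
\end{equation}
Since $u(0)=0$, the Harnack inequality shows that $u$ takes both signs unless
$u\equiv0$.

\subsection{The deviation from a plane solves a linear equation}

For $|e|=1$ define
\[
 a_\pm(e)=M_\pm e\cdot e,\qquad b_\pm(e)=\frac{M_\pm e}{a_\pm(e)},\qquad
 Q_\pm(e)=\frac{M_\pm}{a_\pm(e)}+e\,b_\pm(e)^T-b_\pm(e)\,e^T,
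\]
and
\[
 \Phi_e(u)=a_+(e)\,u^+-a_-(e)\,u^- .
\]
We omit the argument $e$ when it is clear. The symmetric part of $Q_\pm$ is
$M_\pm/a_\pm$, so $Q_\pm$ is bounded and elliptic uniformly in $e$. Since
$b_\pm\cdot e=1$,
\begin{equation}\label{e:Q}
 Q_\pm e=e,\qquad Q_\pm^Te=2b_\pm-e .
\end{equation}

\begin{lemma}\label{l:key}
Let $u\in\cS$ and $|e|=1$. Put $Q=Q_+(e)$ on $\{u>0\}$ and $Q=Q_-(e)$ on
$\{u\le0\}$. Then
\[
 \dv\big(Q\,\nabla(\Phi_e(u)-e\cdot x)\big)=0\qquad\text{in }\R^n .
\]
\end{lemma}

\begin{proof}
The gradient $\nabla u^\pm$ vanishes a.e.\ outside $\{\pm u>0\}$, and $Qe=e$
everywhere. Hence
\[
 Q\,\nabla(\Phi_e(u)-e\cdot x)=a_+Q_+\nabla u^+-a_-Q_-\nabla u^--e .
\]
The matrix $a_\pm Q_\pm$ differs from $M_\pm$ by a constant skew-symmetric
matrix. For any such matrix $J$ and any distribution $f$ we have
$\dv(J\nabla f)=0$. So the divergence of the right side is $\mu_u-\mu_u=0$.
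\end{proof}

\subsection{Flatness improves at a smaller scale}

We call $u$ a \emph{two-plane solution} if $\Phi_e(u)=\gamma\,e\cdot x$ for
some $e$ and some $\gamma>0$. In that case
$u^\pm=\gamma\,(e\cdot x)^\pm/a_\pm$ and
$\mu_u=\gamma\,\cH^{n-1}\mres e^\perp\in\cF$.

\begin{definition}
The \emph{excess} of a bounded function $u$ on $B_r$ is
\[
 \cE(u,r)=\inf_{c\ge0,\ |e|=1}\ \frac1r\,\sup_{B_r}|c\,\Phi_e(u)-e\cdot x| .
\]
\end{definition}

Directly from the definition, for $\lambda,\rho>0$ and $0<s\le r$,
\begin{equation}\label{e:scaling}
 \cE(\lambda u(\rho\,\cdot),r)=\cE(u,\rho r),\qquad
 \cE(u,s)\le\frac rs\,\cE(u,r).
\end{equation}
The choice $c=0$ gives $\cE\le1$, so only those $c$ with
$c\sup_{B_r}|\Phi_e(u)|\le2r$ compete. If $u\not\equiv0$ on $B_r$, this confines
$c$ to a compact interval, uniformly for functions near $u$. The infimum is
then attained, and
\begin{equation}\label{e:cont}
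 u_k\to u\not\equiv0\ \text{ uniformly on }B_r
 \quad\Longrightarrow\quad \cE(u_k,r)\to\cE(u,r).
\end{equation}
If $\cE(u,r)=0$, the optimal pair $(c,e)$ is determined by the values of $u$
near the origin. So $u$ is a two-plane solution if and only if $\cE(u,r)=0$ for
all $r$.

\begin{proposition}\label{p:improve}
There are $\theta,\eps_0\in(0,1)$, depending only on $n$ and $M_\pm$, such that
for all $u\in\cS$ and $0<\eps\le\eps_0$,
\[
 \cE(u,1)\le\eps\quad\Longrightarrow\quad\cE(u,\theta)\le\eps/2 .
\]
\end{proposition}

The proof compares the equation of Lemma \ref{l:key} with the same equation for
a flat interface. The estimate for the latter is standard, and we include it
for completeness.

\begin{lemma}\label{l:linear}
Let $Q=Q_\pm(e)$ on $\{\pm e\cdot x>0\}$. Let $w$ be a continuous weak solution
of $\dv(Q\nabla w)=0$ in $B_1$ with $|w|\le1$ and $w(0)=0$. Then there are
$\tau\in e^\perp$ and $q\in\R$ such that, with $s_\pm=q-2b_\pm(e)\cdot\tau$,
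\[
 \big|w(x)-\tau\cdot x-s_+(e\cdot x)^++s_-(e\cdot x)^-\big|\le C_0|x|^2
 \qquad\text{in }B_{1/2}.
\]
The constant $C_0\geq1$ depends only on $n$ and $M_\pm$.
\end{lemma}

\begin{proof}
Rotate so that $e=\mathbf e_n$. Difference quotients of $w$ in
$x_1,\dots,x_{n-1}$ solve the same equation. Repeated use of the Caccioppoli
inequality therefore bounds each tangential derivative of $w$, of any order, in
$W^{1,2}(B_{1/2})$. In either half-ball the equation has constant coefficients,
and it expresses $\partial_n^2w$ through second derivatives containing at most
one $\partial_n$. By induction, every derivative of $w$ is bounded in $L^2$ of
each half of $B_{1/2}$. By Sobolev embedding, $w$ is bounded in $C^2$ of each
closed half.

Since $w$ is continuous, its one-sided gradients at $0$ have the form
$\tau+s_\pm e$ with a common $\tau\in e^\perp$. The weak formulation makes the
conormal derivative $e\cdot Q\nabla w$ continuous across $e^\perp$. By
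\eqref{e:Q}, its value at $0$ is
\[
 q=(2b_\pm-e)\cdot(\tau+s_\pm e)=2b_\pm\cdot\tau+s_\pm .
\]
Taylor's formula in each half-ball gives the estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:improve}]
Take $\theta=1/(4C_0)$ and suppose that no $\eps_0$ works. Then there are
$u_k\in\cS$ and $\eps_k\in(0,1)$ with $\eps_k\to0$, $\cE(u_k,1)\le\eps_k$ and
$\cE(u_k,\theta)>\eps_k/2$. After multiplying $u_k$ by a positive constant, we
find unit vectors $e_k$ such that
\[
 g_k=\Phi_{e_k}(u_k),\qquad w_k=\frac{g_k-e_k\cdot x}{\eps_k}
\]
satisfy $|w_k|\le1$ in $B_1$ and $w_k(0)=0$. We may assume $e_k\to e$, so that
$g_k\to e\cdot x$ uniformly in $B_1$.

By Lemma \ref{l:key}, $\dv(Q_k\nabla w_k)=0$, where $Q_k=Q_\pm(e_k)$ according
to the sign of $u_k$. This is also the sign of $g_k$, so $Q_k\to Q_\pm(e)$
pointwise on $B_1\cap\{\pm e\cdot x>0\}$. By (L1) and (L2), a subsequence of
$w_k$ converges locally uniformly in $B_1$ to a function $w$ as in Lemma
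\ref{l:linear}. With $\tau,q,s_\pm$ from that lemma, set
\[
 c_k=1-\eps_kq,\qquad \tilde e_k=\frac{e_k+\eps_k\tau}{|e_k+\eps_k\tau|}.
\]
Since $e_k\cdot\tau\to0$, we have $\tilde e_k=e_k+\eps_k\tau+o(\eps_k)$, and so
\[
 c_k\,\frac{a_\pm(\tilde e_k)}{a_\pm(e_k)}
 =1-\eps_kq+2\eps_k\,b_\pm(e)\cdot\tau+o(\eps_k)=1-\eps_ks_\pm+o(\eps_k).
\]
As $g_k^\pm=a_\pm(e_k)u_k^\pm$, it follows that, uniformly in $B_\theta$,
\[
 \frac{c_k\Phi_{\tilde e_k}(u_k)-\tilde e_k\cdot x}{\eps_k}
 =w_k-\tau\cdot x-s_+g_k^++s_-g_k^-+o(1).
\]
The right side converges uniformly in $B_\theta$ to the function estimated in
Lemma \ref{l:linear}. Hence
$\limsup_k\cE(u_k,\theta)/\eps_k\le C_0\theta=1/4$, a contradiction.
\end{proof}

\subsection{Touching balls give flat tangents}

It remains to find some flatness to improve.

\begin{lemma}\label{l:plane}
If $u\in\cS$, $u\not\equiv0$ and $\spt\mu_u\subset e^\perp$, then $u$ is a
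two-plane solution.
\end{lemma}

\begin{proof}
On each side of $e^\perp$, each of $u^\pm$ is a nonnegative solution of a
constant coefficient equation, so it is positive or identically zero there.
Since $u$ takes both signs, after replacing $e$ by $-e$ if necessary we have
$\pm u>0$ on $\{\pm e\cdot x>0\}$. Then $u=0$ on $e^\perp$, and therefore
$u^\pm=\gamma_\pm(e\cdot x)^\pm$ with $\gamma_\pm>0$. Finally, \eqref{e:fbp}
gives $a_+\gamma_+=a_-\gamma_-$.
\end{proof}

\begin{proposition}\label{p:touch}
If $u\in\cS$ and $u\not\equiv0$, then $\Tan(\mu_u,z)\cap\cF\ne\emptyset$ for
some $z\in\spt\mu_u$.
\end{proposition}

\begin{proof}
The statement is invariant under linear changes of variables, so we may assume
$M_-=\id$. Then $\mu_u=\Delta u^-$. Expand a ball in $\{u>0\}$ until its
boundary meets a zero $z$ of $u$. After a similarity, $z=0$ and the ball is
$B(\mathbf e_n,1)$.

\emph{Step 1: linear growth.} The subharmonic function $u^-$ vanishes on
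$B(\mathbf e_n,1)$. Comparing it with a multiple of $1-|x-\mathbf e_n|^{2-n}$
on the annulus $1<|x-\mathbf e_n|<3$, we get $u^-\le C_1|x|$ in $B_2$. For
$r\le1$, the function $u+2C_1r$ is then a nonnegative solution in $B_{2r}$ of
the linear equation \eqref{e:broken}, with value $2C_1r$ at the origin. The
Harnack inequality gives $|u|\le C|x|$ in $B_1$. By Hopf's lemma there is $c>0$
with $u(r\mathbf e_n)\ge cr$ for small $r$.

By (L1), the functions $v_r=u(r\,\cdot)/r\in\cS$ converge along some sequence
$r_k\to0$, locally uniformly and weakly in $W^{1,2}_{\rm loc}$, to a function
$v$ with $v(\mathbf e_n)\ge c$. Equation \eqref{e:fbp} passes to the limit in
distributions, and nonnegative measures that converge in distributions converge
weakly-$*$. Thus $v\in\cS$ and
\[
 \mu_{v_{r_k}}=r_k^{1-n}\,T_{0,r_k}[\mu_u]\toweakstar\mu_v .
\]

\emph{Step 2: the limit measure lives on a hyperplane.} As in Carleman's
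classical formula, we test against a Poisson kernel. The function
\[
 K(x)=\frac{|x-\mathbf e_n|^2-1}{|x|^n}=\frac{|x|^2-2x_n}{|x|^n}
\]
is harmonic in $\R^n\setminus\{0\}$. It is nonnegative outside
$B(\mathbf e_n,1)$, and hence on $\spt\mu_u\setminus\{0\}$. For $0<\rho<1$ take
a smooth cutoff $\eta\ge0$, supported in $B_2\setminus B_{\rho/2}$ and equal to
$1$ on $B_1\setminus B_\rho$, with $|D^j\eta|\le C|x|^{-j}$ for $j=0,1,2$. Then
$\Delta(\eta K)$ vanishes outside the two annuli $B_2\setminus B_1$ and
$B_\rho\setminus B_{\rho/2}$, and on them it is bounded by $C|x|^{-n-1}$. Since
$u^-\le C_1|x|$,
\[
 \int_{B_1\setminus B_\rho}K\,d\mu_u\le\int\eta K\,d\mu_u
 =\int u^-\Delta(\eta K)\,dx\le C,
\]
with $C$ independent of $\rho$. So $K$ is $\mu_u$-integrable on
$B_1\setminus\{0\}$. For fixed $R>0$, scaling now gives
\[
 \int_{B_R\setminus\{0\}}\frac{\big|\,r|x|^2-2x_n\big|}{|x|^n}\,d\mu_{v_r}
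 =\int_{B_{Rr}\setminus\{0\}}K\,d\mu_u\longrightarrow0\qquad\text{as }r\to0 .
\]
Using $|x|^{-n}\ge R^{-n}$ and letting $r=r_k\to0$, we obtain
$\int_{B_R}|x_n|\,d\mu_v=0$. Thus $\spt\mu_v\subset\mathbf e_n^\perp$, and
$\mu_v\in\cF$ by Lemma \ref{l:plane}. In particular $\mu_v\ne0$, so
$0\in\spt\mu_u$ and $\mu_v\in\Tan(\mu_u,0)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Remove from $F_1$ an $\omega^+$-null Borel set that contains the exceptional
points of Lemma \ref{l:good}, and call the rest $F^*$. Put
\[
 S=\{h=0\}\cup\{h=\infty\},\qquad N=\partial\Omega\setminus(F^*\cup S).
\]
By (M1), $\omega^+(\{h=\infty\})=\omega^+(N)=0$, and $\omega^-=h\,\omega^+$
outside $\{h=\infty\}$. Hence $\omega^-(\{h=0\})=\omega^-(N)=0$, and the two
measures are mutually absolutely continuous on $F^*$. Since
$F_1\setminus F^*\subset N$, only the claims about tangent measures and
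dimension remain.

Fix $p\in F^*$ and translate it to the origin, so that Assumption \ref{a:point}
holds. We apply Section \ref{s:fb} with $M_\pm=A^\pm(0)$. A blow-up
$u=\lim u_{r_k}$ has $0\in\spt\mu_u$, so it does not vanish identically on any
ball $B_s$. By \eqref{e:scaling} and \eqref{e:cont},
\begin{equation}\label{e:limit}
 \cE(u,s)=\lim_{k\to\infty}\cE(U,sr_k)\qquad\text{for all }s>0 .
\end{equation}

\emph{Step 1: $\liminf_{r\to0}\cE(U,r)=0$.} Let $u$ be any blow-up. By
Proposition \ref{p:touch}, $\mu_u$ has a flat tangent measure at a point of its
support. By Lemma \ref{l:good}(b), this flat measure lies in
$\Tan(\omega^+,0)$. By Proposition \ref{p:blowup}, it is a multiple of $\mu_v$
for a blow-up $v$. Lemma \ref{l:plane} gives $\cE(v,1)=0$, and the claim follows
from \eqref{e:limit}.

\emph{Step 2: all tangent measures are flat.} Fix $0<\eps\le\eps_0$. For all
sufficiently small $r$,
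\begin{equation}\label{e:trap}
 \cE(U,r)\le\eps\quad\Longrightarrow\quad\cE(U,\theta r)\le\eps .
\end{equation}
Otherwise \eqref{e:limit} would produce a blow-up $u$ with
$\cE(u,1)\le\eps\le\cE(u,\theta)$, contradicting Proposition \ref{p:improve}.
By Step 1 we can choose $r_0$ in the range of \eqref{e:trap} with
$\cE(U,r_0)\le\eps$. Then $\cE(U,\theta^jr_0)\le\eps$ for all $j\ge0$, and
\eqref{e:scaling} gives $\cE(U,r)\le\eps/\theta$ for all $r\le r_0$. As $\eps$
is arbitrary, $\cE(U,r)\to0$. By \eqref{e:limit}, every blow-up is a two-plane
solution. Proposition \ref{p:blowup} now yields
$\Tan(\omega^\pm,0)\subset\cF$.

\emph{Step 3: dimension.} Every sequence $r_k\to0$ has a subsequence along
which $\omega^+_{r_k}$ converges to a flat measure, and flat measures give no
mass to spheres. Hence $\omega^+(B_{r/2})/\omega^+(B_r)\to2^{1-n}$ as $r\to0$.
Taking logarithms and summing over dyadic scales, we get
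\[
 \lim_{r\to0}\frac{\log\omega^+(B(p,r))}{\log r}=n-1
 \qquad\text{for every }p\in F^* .
\]
So on $F^*$ the ratio $r^{-s}\omega^+(B(p,r))$ tends to $\infty$ if $s>n-1$ and
to $0$ if $s<n-1$. By (M3), $\dim_\cH F^*\le n-1$, with equality if
$\omega^+(F^*)=\omega^+(F_1)$ is positive.
\end{proof}

\end{document}
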